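\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{TheoA}{Theorem}
\renewcommand{\theTheoA}{\Alph{TheoA}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\lp}{\mathcal{L}\text{-}\mathcal{P}}
\newcommand{\rrp}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\numberwithin{equation}{section}

\title[Brenke polynomials with real zeros]{Brenke polynomials with real zeros:
a short proof of Dur\'an's characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two real power series $A$ and $B(z)=\sum b_nz^n$, both with constant term $1$,
define Brenke polynomials through $A(z)B(xz)=\sum p_n(x)z^n$. Let $\rrp_B$ be
the set of those $A$ for which every $p_n$ is real-rooted. Dur\'an gave
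necessary conditions and sufficient conditions on $B$ for $\rrp_B$ to be the
normalized Laguerre-P\'olya class. We give a short, self-contained proof of
his result, based on the Gauss-Lucas theorem and on the union bound in the
birthday problem. The proof also closes the gap between the two sets of
conditions: equality holds exactly when $B$ is a transcendental
Laguerre-P\'olya function of type I and $\limsup_n b_{n-2}b_n/b_{n-1}^2=1$.
An explicit example shows that the limit need not exist, contrary to a
conjecture of Dur\'an.
\end{abstract}

\maketitle

\section{Introduction and results}

Throughout, a \emph{series} is a formal power series with real coefficients
and constant term $1$. Given two series $A(z)=\sum_n a_nz^n$ and
$B(z)=\sum_n b_nz^n$, their Brenke polynomials \cite{Bre} are defined by
\begin{equation}\label{def}
A(z)B(xz)=\sum_{n=0}^\infty p_n(x)z^n,\qquad\mbox{so that}\qquad
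p_n(x)=\sum_{j=0}^n a_jb_{n-j}x^{n-j}.
\end{equation}
We call a real polynomial \emph{real-rooted} if it has only real zeros or
vanishes identically. Following Dur\'an \cite{Du}, we put
\begin{align*}
\rrp_B&=\{A: \mbox{$p_n$ is real-rooted for every $n$}\},\\
\rrp_B^p&=\{A: \mbox{$p_n$ is real-rooted for infinitely many $n$}\}.
\end{align*}

\begin{Def}
The normalized Laguerre-P\'olya class $\lp_0$ consists of the entire functions
\begin{equation}\label{lp}
e^{\beta z-\alpha z^2/2}\prod_{i=1}^\infty(1+t_iz)e^{-t_iz},\qquad
\alpha\ge0,\quad \beta,t_i\in\RR,\quad \sum_it_i^2<\infty.
\end{equation}
Its subclass $\lp_0^+$ consists of the functions
\begin{equation}\label{lpp}
e^{\gamma z}\prod_{i=1}^\infty(1+t_iz),\qquad \gamma,t_i\ge0,\quad
\sum_it_i<\infty.
\end{equation}
A function $F$ is of type I, written $F\in\lp_0I$, if $F(z)$ or $F(-z)$ lies
in $\lp_0^+$.
\end{Def}

Jensen \cite{Jen} and P\'olya and Schur \cite{PS} showed that
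$\rrp_{e^z}=\lp_0$. Dur\'an asked which other series satisfy $\rrp_B=\lp_0$,
and called the set of all of them the JPS class. His answer involves the
quotients
$$
\rho_n=\frac{b_{n-2}b_n}{b_{n-1}^2},\qquad n\ge2.
$$

\begin{TheoA}[{\cite[Theorems 1.2, 1.4 and 1.6]{Du}}]\label{dur}
Let $B$ be a series.
\begin{enumerate}
\item $\lp_0\subset\rrp_B$ if and only if $B\in\lp_0I$.
\item If $B\in\lp_0I$ is not a polynomial and $\lim_n\rho_n=1$, then
$\rrp_B=\lp_0$.
\item If $\rrp_B=\lp_0$, then $B\in\lp_0I$, $B$ is not a polynomial, and
$\limsup_n\rho_n=1$. Moreover, if $\rho_{n_k}\to1$ along an increasing
sequence $(n_k)_k$, then $\rho_{n_k-j}\to1$ for every $j\ge0$.
\end{enumerate}
\end{TheoA}

He conjectured that the converse of (2) holds as well \cite[Conjecture 1]{Du}.

The purpose of this paper is to give a simpler proof of Theorem \ref{dur}. We
obtain it in the following sharper form. Part (1) is contained in our first
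theorem.

\begin{Theo}\label{one}
For a series $B$, the following are equivalent.
\begin{enumerate}
\item $B\in\lp_0I$.
\item $\lp_0\subset\rrp_B$.
\item The two functions $e^z$ and $1-z^2$ belong to $\rrp_B$.
\end{enumerate}
\end{Theo}

Parts (2) and (3) are contained in the second, which determines the JPS class.

\begin{Theo}\label{two}
A series $B$ satisfies $\rrp_B=\lp_0$ if and only if $B\in\lp_0I$, $B$ is not
a polynomial, and $\limsup_n\rho_n=1$. When this is the case:
\begin{enumerate}
\item if $\rho_{n_k}\to1$ along an increasing sequence $(n_k)_k$, then
$\rho_{n_k-j}\to1$ for every $j\ge0$;
\item $\rrp_B^p=\lp_0$ if and only if $\lim_n\rho_n=1$.
\end{enumerate}
\end{Theo}

The condition on $\rho_n$ turns out to be automatic for functions of positive
order.

\begin{Cor}\label{ord}
If $B\in\lp_0I$ has positive order, then $\rrp_B=\lp_0$.
\end{Cor}

In order zero the upper limit cannot be replaced by a limit, and so the
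conjecture is false.

\begin{Cor}\label{cex}
The function $B(z)=\prod_{k\ge1}\bigl(1+z/3^{k^2}\bigr)^{2k}$ satisfies
$\rrp_B=\lp_0$ and $\liminf_n\rho_n=0$.
\end{Cor}

The only earlier proof of Theorem \ref{dur} that we know is the one in
\cite{Du}. It quotes the equality $\rrp_{e^z}=\lp_0$, the P\'olya-Schur theorem
on multiplier sequences, the reality of the zeros of Bessel functions, and
results on the signs and the log-concavity of the coefficients of type I
functions. It also has separate arguments with the test functions $(1+z)^l$,
$l\ge2$. We need none of this. Our only tools on zeros are the theorems of
Gauss-Lucas and Hurwitz, and even the approximation theorem of Laguerre and
P\'olya is proved below. The main simplification is Lemma \ref{birth}, which
factors a single Brenke polynomial of $A=e^z$. That factorization excludes
gaps among the $b_n$, gives $\rho_n<1$, and exhibits the rescaled coefficients
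of $B$ as birthday probabilities, all of them controlled by the one number
$\rho_n$.

Several ideas are borrowed. Lemmas \ref{clo} and \ref{comp} are classical, and
their sources are given where they are stated. The test functions $e^z$ and
$1-z^2$, the use of a quadratic with non-real zeros, and the rescaling
\eqref{resc} come from \cite{Du}. Part (2) of Theorem \ref{two} is
\cite[Corollaries 4.6 and 4.10]{Du}. The sufficiency of $\limsup_n\rho_n=1$ is
not stated in \cite{Du}, although it could also be obtained by combining Lemma
4.8 there with the proof of Theorem 1.4.

Section \ref{bp} contains three lemmas, from which Theorems \ref{one} and
\ref{two} are deduced in Section \ref{jps}. The two corollaries, and a
consequence for the Riemann Hypothesis, are in Section \ref{ex}.

\section{Brenke polynomials}\label{bp}

Limits of series and of polynomials are taken coefficient by coefficient. By
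Hurwitz's theorem, a limit of real-rooted polynomials of bounded degree is
real-rooted. Replacing $B(z)$ by $B(-z)$ turns $p_n(x)$ into $p_n(-x)$, so it
does not change $\rrp_B$ or $\rrp_B^p$; nor does it change $\rho_n$. We write
$e_j$ for the $j$-th elementary symmetric polynomial.

\subsection{Limits of real-rooted polynomials}

The first lemma is the theorem of Laguerre and P\'olya \cite{Pol}, for
coefficientwise limits (see \cite{LiPo}, \cite{KKL} and
\cite[Theorem 1.5]{Du}). We include the standard argument with power sums;
compare \cite{OV} and \cite[Section 2]{As}.

\begin{Lem}\label{clo}
A series $F$ lies in $\lp_0$ if and only if it is a limit of polynomials
$\prod_i(1+t_iz)$ with all $t_i$ real. It lies in $\lp_0^+$ if and only if it
is a limit of such polynomials with all $t_i\ge0$.
\end{Lem}

\begin{proof}
To approximate \eqref{lp} or \eqref{lpp}, truncate the product, and then
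replace $e^{cz}$ by $(1+cz/N)^N$ and $e^{-\alpha z^2/2}$ by
$(1-\alpha z^2/(2N))^N$.

Conversely, let $F=\lim_k\prod_i(1+t_{k,i}z)$, where
$|t_{k,1}|\ge|t_{k,2}|\ge\cdots$ and each list is completed with zeros. Write
formally $\log F=\sum_{m\ge1}(-1)^{m-1}s_mz^m/m$. Each coefficient of the
logarithm of a series is a polynomial in the coefficients of that series, so
$$
\lim_k\sum_it_{k,i}^m=s_m,\qquad m\ge1.
$$
The case $m=2$ gives $t_{k,i}^2\le C/i$ for some constant $C$. Passing to a
subsequence, we may assume that $t_{k,i}\to t_i$ for each $i$. Then
$\alpha=s_2-\sum_it_i^2\ge0$ by Fatou's lemma, and $s_m=\sum_it_i^m$ for
$m\ge3$ by dominated convergence. Hence $F$ has the same formal logarithm as
the function \eqref{lp} with $\beta=s_1$, and the two are equal.

If all $t_{k,i}\ge0$, the case $m=1$ gives $t_{k,i}\le C'/i$. Now dominated
convergence gives $\alpha=0$, and Fatou's lemma gives
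$\gamma=s_1-\sum_it_i\ge0$. So $F$ has the form \eqref{lpp}.
\end{proof}

\subsection{Real zeros}

For polynomials, the second lemma is a form of the Malo-Schur composition
theorem (see \cite{CC}). Proving such theorems by means of Gauss-Lucas is an
old idea, found for instance in de Bruijn \cite{dB}, and the half-plane
property of $e_n$ used here is well known \cite[Section 9]{COSW}.

\begin{Lem}\label{comp}
If $A\in\lp_0$ and $B\in\lp_0^+$, then every $p_n$ is real-rooted.
\end{Lem}

\begin{proof}
By Lemma \ref{clo} and Hurwitz's theorem, we may assume that
$A=\prod_{i=1}^k(1+\alpha_iz)$ and $B=\prod_{i=1}^l(1+\beta_iz)$, with
$\alpha_i$ real and $\beta_i>0$. Then
$$
p_n(x)=e_n(\alpha_1,\dots,\alpha_k,\beta_1x,\dots,\beta_lx),
$$
which is zero for $n>N=k+l$. Let $n\le N$.

Suppose that $w_1,\dots,w_N$ all lie in the open upper half-plane, or all in
the open lower one. By the Gauss-Lucas theorem, the zeros of the $(N-n)$-th
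derivative of $\prod_i(z+w_i)$ lie in the opposite open half-plane. Its value
at $z=0$, which is $(N-n)!\,e_n(w_1,\dots,w_N)$, is therefore not zero. It
follows that for $\epsilon>0$ the real polynomial
$$
e_n(\alpha_1+\epsilon x,\dots,\alpha_k+\epsilon x,\beta_1x,\dots,\beta_lx)
$$
does not vanish at any non-real $x$. Let $\epsilon\to0$.
\end{proof}

\subsection{An estimate for the coefficients}

When $b_0,\dots,b_n$ are positive and $n\ge2$, we put
$$
\tau_n=\frac{b_{n-1}}{b_n},\qquad
c_{n,j}=\frac{b_{n-j}}{b_n\tau_n^j},\quad 0\le j\le n.
$$
Thus $c_{n,0}=c_{n,1}=1$ and $c_{n,2}=\rho_n$.

\begin{Lem}\label{birth}
Assume that $e^z\in\rrp_B$, and let $n\ge2$ be such that $b_n\ne0$. Then
\begin{equation}\label{tur}
b_{n-2}b_n<b_{n-1}^2.
\end{equation}
If $b_0,\dots,b_n$ are positive, then also
\begin{equation}\label{key}
0\le1-c_{n,j}\le\binom j2(1-\rho_n),\qquad 0\le j\le n.
\end{equation}
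\end{Lem}

\begin{proof}
For $A=e^z$, the polynomial $z^np_n(1/z)/b_n$ is real-rooted, has constant
term $1$, and has degree exactly $n$ because $b_0=1$. So there are non-zero
real numbers $t_1,\dots,t_n$ with
\begin{equation}\label{fac}
\sum_{j=0}^n\frac{b_{n-j}}{b_n}\frac{z^j}{j!}=\prod_{i=1}^n(1+t_iz),
\qquad\mbox{that is,}\qquad \frac{b_{n-j}}{b_n}=j!\,e_j(t_1,\dots,t_n).
\end{equation}
Hence $(b_{n-1}^2-b_{n-2}b_n)/b_n^2=e_1^2-2e_2=\sum_it_i^2>0$.

If $b_0,\dots,b_n$ are positive, the polynomial \eqref{fac} has no positive
zero, so every $t_i$ is positive. As $\sum_it_i=\tau_n$, the numbers
$u_i=t_i/\tau_n$ form a probability distribution on $\{1,\dots,n\}$. Then
$c_{n,j}=j!\,e_j(u_1,\dots,u_n)$ is the probability that $j$ independent draws
from it are all different. Any two given draws agree with probability
$1-c_{n,2}=1-\rho_n$, and \eqref{key} is the union bound over the $\binom j2$
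pairs.
\end{proof}

\section{The JPS class}\label{jps}

\subsection{When $\rrp_B$ contains the Laguerre-P\'olya class}

\begin{proof}[Proof of Theorem \ref{one}]
(1) $\Rightarrow$ (2) is Lemma \ref{comp}, applied to $B(z)$ or to $B(-z)$,
and (2) $\Rightarrow$ (3) is clear.

Assume (3). We may suppose that $b_1\ge0$. For $A=1-z^2$ and $n\ge2$ we have
$p_n(x)=x^{n-2}(b_nx^2-b_{n-2})$, so $b_{n-2}b_n\ge0$. Together with
\eqref{tur}, this shows that $b_n\ne0$ implies $b_{n-1}\ne0$. The non-zero
coefficients of $B$ thus form an initial segment, and $b_{n-2}b_n\ge0$ shows
inductively that they are all positive.

Now take $A=e^z$. The polynomials
$$
n!\,p_n(z/n)=\sum_{j=0}^n\frac{n(n-1)\cdots(n-j+1)}{n^j}\,b_jz^j
$$
are real-rooted, with constant term $1$ and non-negative coefficients, so
their zeros are negative. They tend to $B$, and Lemma \ref{clo} gives
$B\in\lp_0^+$.
\end{proof}

\subsection{When $\rrp_B$ equals the Laguerre-P\'olya class}

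\begin{proof}[Proof of Theorem \ref{two}]
By Theorem \ref{one}, both sides of the equivalence imply $B\in\lp_0I$. So we
may assume that $B\in\lp_0^+$, and then $\lp_0\subset\rrp_B$. By the preceding
proof, the non-zero $b_n$ are positive and form an initial segment. By
\eqref{tur}, $\rho_n<1$ whenever $n\ge2$ and $b_n\ne0$.

\medskip
\noindent\textit{Necessity.}
For $0<\lambda<1$, the polynomial $A_\lambda(z)=1+2\sqrt\lambda\,z+z^2$ has
non-real zeros, so it is not in $\lp_0$. For $n\ge2$, its Brenke polynomial
$$
p_n(x)=x^{n-2}\bigl(b_nx^2+2\sqrt\lambda\,b_{n-1}x+b_{n-2}\bigr)
$$
is real-rooted if $b_n=0$ or $\rho_n\le\lambda$, and $p_0$, $p_1$ are always
real-rooted. If $B$ is a polynomial, or if $\limsup_n\rho_n<1$, a single
$\lambda<1$ serves for all $n$. Then $A_\lambda\in\rrp_B\setminus\lp_0$.

\medskip
\noindent\textit{Sufficiency.}
Suppose that $B$ is not a polynomial and that $\rho_{n_k}\to1$ along an
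increasing sequence $(n_k)_k$. By \eqref{key}, $c_{n_k,j}\to1$ for each $j$.
Let $A$ be any series for which all the $p_{n_k}$ are real-rooted. The
polynomials
\begin{equation}\label{resc}
\Bigl(\frac z{\tau_n}\Bigr)^n\frac{p_n(\tau_n/z)}{b_n}
=\sum_{j=0}^na_jc_{n,j}z^j,\qquad n=n_k,
\end{equation}
are real-rooted, have constant term $1$, and tend to $A$. By Lemma \ref{clo},
$A\in\lp_0$. In particular, $\rrp_B=\lp_0$.

\medskip
\noindent\textit{The last two assertions.}
Part (1) follows from $c_{n_k,j}\to1$ and the identity
$\rho_{n-j}=c_{n,j}c_{n,j+2}/c_{n,j+1}^2$. As for (2), if $\rho_n\to1$, the
sufficiency argument applies to every increasing sequence $(n_k)_k$, and so
$\rrp_B^p=\lp_0$. Otherwise there is $\lambda<1$ such that $\rho_n\le\lambda$
for infinitely many $n$, and $A_\lambda\in\rrp_B^p\setminus\lp_0$.
\end{proof}

This completes the proof of Theorem \ref{dur}.

\begin{Rem}
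The longer version of Theorem \ref{dur}(1) given in \cite[Theorem 4.1]{Du}
includes one further equivalent condition: for every integer $l\ge0$, the
series $B_l(z)=\sum_j l!\,b_jz^j/(j+l)!$ lies in $\lp_0I$. This follows at
once. If $B\in\lp_0^+$ and $A=(1+z)^N$, the real-rooted polynomials
$$
\binom Nl^{-1}p_{N-l}(z/N)
=\binom Nl^{-1}\sum_{j=0}^{N-l}\binom N{j+l}\frac{b_jz^j}{N^j}
$$
have non-negative coefficients and tend to $B_l$ as $N\to\infty$, so
$B_l\in\lp_0^+$. Conversely, $B_l(lz)\to B(z)$ as $l\to\infty$, and $\lp_0I$
is closed under limits by Lemma \ref{clo}.
\end{Rem}

\section{Examples of functions in the JPS class}\label{ex}

\subsection{Functions of positive order}

\begin{proof}[Proof of Corollary \ref{ord}]
We may assume that $B\in\lp_0^+$. Having positive order, $B$ is not a
polynomial. If $\limsup_n\rho_n<1$, then \eqref{tur} gives a $\lambda<1$ with
$\rho_n\le\lambda$ for all $n\ge2$. Hence $b_n/b_{n-1}\le b_1\lambda^{n-1}$
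and $0<b_n\le b_1^n\lambda^{n(n-1)/2}$. The order of $B$, which is
$\limsup_n n\log n/\log(1/b_n)$, would then be $0$. So $\limsup_n\rho_n=1$,
and Theorem \ref{two} applies.
\end{proof}

Taking $B=e^z$, we recover the theorem of Jensen, P\'olya and Schur. Next, let
$\varsigma(z)=\xi(1/2+\sqrt z)/\xi(1/2)$, where $\xi$ is Riemann's xi
function. It is classical that $\varsigma$ has order $1/2$ and that the
Riemann Hypothesis is equivalent to $\varsigma\in\lp_0I$ (see
\cite[Section 1]{Du}). By Theorem \ref{one} and Corollary \ref{ord}, it is
then equivalent to $\rrp_\varsigma=\lp_0$. This is Dur\'an's criterion,
obtained here without Grosswald's asymptotic formula for $\xi^{(2n)}(1/2)$.

\subsection{A function for which $\rho_n$ has no limit}

\begin{proof}[Proof of Corollary \ref{cex}]
Clearly $B\in\lp_0^+$, and $B$ is not a polynomial. Since
$\sum_{l<k}2l=k^2-k$, there is a constant $C_k>0$ such that
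$$
B(3^{k^2}z)=C_k\,z^{k^2-k}(1+z)^{2k}E_k(z),
$$
where
$$
E_k(z)=\prod_{l<k}\bigl(1+3^{l^2-k^2}z^{-1}\bigr)^{2l}
\prod_{l>k}\bigl(1+3^{k^2-l^2}z\bigr)^{2l}.
$$
We have $k^2-l^2\ge2k-1$ for $l<k$, and $l^2-k^2\ge2k+(l-k)$ for $l>k$.
Therefore
$$
0\le\log E_k(1)\le\sum_{l\ne k}2l\,3^{-|l^2-k^2|}=O(k^29^{-k}).
$$
The Laurent series $(1+z)^{2k}(E_k(z)-1)$ has non-negative coefficients, so
each of them is at most its value $4^k(E_k(1)-1)$ at $z=1$. Hence the
coefficient $d_{k,j}$ of $z^j$ in $(1+z)^{2k}E_k(z)$ satisfies
$$
d_{k,j}=\binom{2k}j+O\bigl(k^2(4/9)^k\bigr)
$$
uniformly in $j$, where $\binom{2k}{-1}=0$. The quotients $\rho_n$ are not
affected by rescaling the variable or the function, so
$\rho_{k^2-k+j+1}=d_{k,j-1}d_{k,j+1}/d_{k,j}^2$. Taking $j=k$ and $j=0$, we get
$$
\rho_{k^2+1}=\Bigl(\frac k{k+1}\Bigr)^2(1+o(1))\to1,\qquad
\rho_{k^2-k+1}=O\bigl(k^3(4/9)^k\bigr)\to0.
$$
Since $0<\rho_n<1$, it follows that $\limsup_n\rho_n=1$ and
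$\liminf_n\rho_n=0$. Theorem \ref{two} gives $\rrp_B=\lp_0$.
\end{proof}

By part (2) of Theorem \ref{two}, this function also satisfies
$\rrp_B^p\ne\rrp_B$.

\end{document}
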